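\documentclass[12pt,leqno]{article}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}

\numberwithin{equation}{section}

\title{On a short proof of the solvability criterion for cell problems with non-coercive Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hamamuki, Nakayasu and Namba attached a generalized effective Hamiltonian to a class of non-coercive Hamilton-Jacobi equations and used it to decide when the cell problem has a solution.
We give a short proof of their two main theorems.
The convergence of the approximate effective Hamiltonians is read off from an inf-sup formula.
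For the solvability, we show that a solution of one coercive cell problem already solves the non-coercive one, so that no limit of solutions has to be taken.
\end{abstract}

\section{Introduction}

The subject of this note is the cell problem
\begin{equation*}
\tag{CP}\label{cp}
H(x,Du(x)+P)=a \quad \text{in $\T^N:=\R^N/\mathbf{Z}^N$}.
\end{equation*}
The vector $P\in\R^N$ is given.
The unknowns are a constant $a$ and a Lipschitz function $u$, and the equation is understood in the viscosity sense.
The Hamiltonian is
\begin{equation}\label{eq:H}
H(x,p)=\sigma(x)m(|p|),
\end{equation}
with the following hypotheses:
\begin{itemize}
\item[(H1)] $\sigma$ is continuous and positive on $\T^N$;
\item[(H2)] $m$ is Lipschitz on $[0,\infty)$ and takes values in $(0,1)$;
\item[(H3)] $m$ increases strictly, with limit $1$ at infinity.
\end{itemize}
Such Hamiltonians come from a model of crystal growth \cite{YGR}; see also \cite{GLM}.

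Lions, Papanicolaou and Varadhan \cite{LPV} solved the cell problem for every $P$ when the Hamiltonian is coercive.
The Hamiltonian \eqref{eq:H} is bounded, and \eqref{cp} may have no solution.
Hamamuki, Nakayasu and Namba \cite{HNN} approximated $H$ by coercive Hamiltonians $H_n$ and obtained two main theorems.
First, the effective Hamiltonians $\bar H_n$ converge to a function $\bar H_\infty$ that does not depend on the approximation (Theorem \ref{thm:1} below).
Second, \eqref{cp} is solvable exactly when $\bar H_\infty(P)<\min\sigma$ (Theorem \ref{thm:2} below).

Their proof of the first theorem establishes pointwise convergence and then interlaces two approximations to compare their limits.
It goes on to treat monotone approximations by Dini's lemma, and reduces the general case to the monotone one through the envelopes $\sup_{k\ge n}H_k$.
For the second theorem they bound the Lipschitz constants of the approximate solutions uniformly in $n$, extract a convergent subsequence, and apply the stability of viscosity solutions.
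Later Nakayasu \cite[Propositions 2.1 and 2.4]{N} identified $\bar H_\infty(P)$ with the upper critical value
\begin{equation}\label{eq:formula}
\inf_{u\in\Lip(\T^N)}\ \sup_{x\in\T^N,\ p\in D^+u(x)}H(x,p+P).
\end{equation}
He proves pointwise convergence to this value for one particular approximation and refers to the argument of \cite{HNN} for the general case.

Our proof rests on two observations.
The first is that if \eqref{eq:formula} is taken as the definition of $\bar H_\infty$, then finitely many functions $u$ are nearly optimal for all $P$ in a ball.
These functions see only a bounded set of gradients, on which $H_n$ is close to $H$.
This gives Theorem \ref{thm:1} for all approximations at once.
The second is that, for a level $a<\min\sigma$, raising $H$ at sufficiently large gradients does not change the sign of $H-a$ at any point.
The coercive equation and the non-coercive one then have the same solutions at that level.
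This gives the existence part of Theorem \ref{thm:2} with no gradient estimate, subsequence or stability argument.

The only result we quote is existence for coercive Hamiltonians (Proposition \ref{prop:LPV}).
It is assumed in \cite{HNN} as well, where it is needed to define $\bar H_n$.
Several of the ingredients we prove are not new.
The formula \eqref{eq:formula} is Nakayasu's.
Lemma \ref{lem:formula} is classical (compare \cite[Proposition 2.1]{HNN}), and we prove it by the doubling of variables of Crandall and Lions \cite{CL}.
The covering argument is the one that underlies Dini's lemma.
Working with level sets rather than values of the Hamiltonian is familiar from the metric approach of Fathi and Siconolfi \cite{FS}.
Finally, the approximation \eqref{eq:Hn} and the idea for the necessity of $\bar H_\infty(P)<\min\sigma$ come from \cite[Remark 3.9 and Proposition 3.6]{HNN}.

Section 2 recalls the definitions and proves the inf-sup formula for the critical value.
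Section 3 contains the two theorems and their proofs.
Section 4 shows that the same proofs cover the more general Hamiltonians of \cite[Remarks 3.5 and 3.9]{HNN}, under weaker assumptions.

\section{Preliminaries}

Throughout this section $G\colon\T^N\times\R^N\to\R$ is any continuous function.
We write $\Lip(\T^N)$ for the space of Lipschitz functions on $\T^N$, $\Lip[u]$ for the Lipschitz constant of $u$, and $B_R:=\{p\in\R^N\mid |p|\le R\}$.

For $u\in\Lip(\T^N)$, the set $D^+u(x)$ consists of the vectors $D\phi(x)$, where $\phi\in C^1(\T^N)$ and $u-\phi$ attains its maximum at $x$.
The set $D^-u(x)$ is defined in the same way with minima.
Taking difference quotients at $x$ shows that
\begin{equation}\label{eq:bound}
|p|\le\Lip[u]\quad\text{for all $p\in D^\pm u(x)$}.
\end{equation}
A pair $(u,a)\in\Lip(\T^N)\times\R$ is a \emph{solution} of
\begin{equation}\label{eq:G}
G(x,Du(x)+P)=a\quad\text{in $\T^N$}
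\end{equation}
if, for every $x\in\T^N$,
\[
G(x,p+P)\le a\ \text{ for $p\in D^+u(x)$},\qquad
G(x,p+P)\ge a\ \text{ for $p\in D^-u(x)$}.
\]
Notice that this definition involves $G$ only through the sign of $G-a$.

We call $G$ \emph{coercive} if $\min_{x}G(x,p)\to\infty$ as $|p|\to\infty$.

\begin{proposition}[{\cite{LPV}; see \cite[Chapter 4]{T}}]\label{prop:LPV}
If $G$ is continuous and coercive, then \eqref{eq:G} has a solution $(u,a)\in\Lip(\T^N)\times\R$ for each $P\in\R^N$.
\end{proposition}

Whether or not $G$ is coercive, put
\begin{align*}
S_G(u,P)&:=\sup\{G(x,p+P)\mid x\in\T^N,\ p\in D^+u(x)\},\\
c_G(P)&:=\inf\{S_G(u,P)\mid u\in\Lip(\T^N)\}.
\end{align*}
We have $S_G(u,P)<\infty$ by \eqref{eq:bound}.
Also $S_G(u,P)\ge\min_xG(x,P)$, because $0\in D^+u(x)$ at a maximum point $x$ of $u$.
Thus $S_G$ and $c_G$ are real-valued.

We shall use the function $\psi(z):=\sum_{i=1}^N\sin^2(\pi z_i)$, which is smooth on $\T^N$ and positive except at $z=0$.

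\begin{lemma}[Formula for the critical value]\label{lem:formula}
If $(v,a)$ is a solution of \eqref{eq:G}, then $a=c_G(P)$.
\end{lemma}

\begin{proof}
By definition $c_G(P)\le S_G(v,P)\le a$.
For the opposite inequality, take any $u\in\Lip(\T^N)$, and let $(x_k,y_k)$ maximize $u(x)-v(y)-k\psi(x-y)$ on $\T^N\times\T^N$.
Then
\[
p_k:=kD\psi(x_k-y_k)\in D^+u(x_k)\cap D^-v(y_k).
\]
Comparison with the point $(y_k,y_k)$ gives $k\psi(x_k-y_k)\le2\max|u|$, so $x_k-y_k\to0$ in $\T^N$ as $k\to\infty$.
The $p_k$ are bounded by \eqref{eq:bound}, and $G$ is uniformly continuous on compact sets.
Hence
\[
a\le G(y_k,p_k+P)=G(x_k,p_k+P)+o(1)\le S_G(u,P)+o(1).
\]
Let $k\to\infty$ and take the infimum over $u$.
\end{proof}

In particular, there is at most one $a$ for which \eqref{eq:G} has a solution.
This constant is the \emph{critical value}.
For coercive $G$ it exists for every $P$, and as a function of $P$ it is the \emph{effective Hamiltonian} of $G$.

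\section{The cell problem}

In this section $H$ is given by \eqref{eq:H}, the hypotheses (H1)--(H3) are in force, and $\underline\sigma:=\min_{\T^N}\sigma$.

\subsection{Main results}

Following \cite{HNN}, we consider sequences of functions $H_n\colon\T^N\times\R^N\to\R$ with four properties:
\begin{itemize}
\item[(A1)] each $H_n$ is continuous;
\item[(A2)] each $H_n$ is coercive;
\item[(A3)] $\displaystyle\limsup_{n\to\infty}\sup_{\T^N\times B_R}(H_n-H)\le0$ for every $R>0$;
\item[(A4)] $\displaystyle\limsup_{n\to\infty}\sup_{\T^N\times\R^N}(H-H_n)\le0$.
\end{itemize}
One such sequence is
\begin{equation}\label{eq:Hn}
H_n(x,p)=\max\{H(x,p),\,|p|-n\},
\end{equation}
since in this case $H_n\ge H$, with equality for $|p|\le n$.
We write $\bar H_n$ for the effective Hamiltonian of $H_n$, and $\mathcal D$ for the set of $P$ such that \eqref{cp} has a solution.
The next two statements are Theorems 3.1 and 3.2 of \cite{HNN}, supplemented by the formula \eqref{eq:formula}.

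\begin{theorem}[Limit of the effective Hamiltonians]\label{thm:1}
Exactly one function $\bar H_\infty\colon\R^N\to\R$ satisfies
\begin{align}
&\liminf_{n\to\infty}\inf_{B_R}(\bar H_\infty-\bar H_n)\ge0\quad\text{for every $R>0$},\label{eq:conv1}\\
&\limsup_{n\to\infty}\sup_{\R^N}(\bar H_\infty-\bar H_n)\le0\label{eq:conv2}
\end{align}
for all sequences $\{H_n\}$ with the properties (A1)--(A4).
It is $\bar H_\infty=c_H$.
\end{theorem}

\begin{theorem}[Solvability criterion]\label{thm:2}
A vector $P$ belongs to $\mathcal D$ if and only if $\bar H_\infty(P)<\underline\sigma$.
In that case $\bar H_\infty(P)$ is the critical value of \eqref{cp}.
\end{theorem}

\subsection{The proof of Theorem \ref{thm:1}}

Conditions \eqref{eq:conv1} and \eqref{eq:conv2} force $\bar H_\infty$ to be the pointwise limit of $\bar H_n$ for the sequence \eqref{eq:Hn}, so there is at most one such function.
Set $\bar H_\infty:=c_H$, and let $\{H_n\}$ satisfy (A1)--(A4).
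Lemma \ref{lem:formula} gives $\bar H_n=c_{H_n}$.

For all $u$ and $P$ we have $S_H(u,P)\le S_{H_n}(u,P)+\sup(H-H_n)$.
Taking the infimum over $u$ yields $\bar H_\infty-\bar H_n\le\sup(H-H_n)$ on $\R^N$, and \eqref{eq:conv2} follows from (A4).

To prove \eqref{eq:conv1}, fix $R,\varepsilon>0$.
The Hamiltonian $H$ is Lipschitz in $p$, with a constant independent of $x$.
Each $S_H(u,\cdot)$ is Lipschitz with that same constant, and hence so is their infimum $\bar H_\infty$.
Therefore the sets
\[
U_u:=\{P\in\R^N\mid S_H(u,P)<\bar H_\infty(P)+\varepsilon\},\qquad u\in\Lip(\T^N),
\]
are open, and they cover $\R^N$ by the definition of $c_H$.
Choose $u_1,\dots,u_\ell$ such that the $U_{u_i}$ cover $B_R$, and put
\[
\rho:=R+\max_i\Lip[u_i],\qquad \delta_n:=\max_{\T^N\times B_\rho}(H_n-H).
\]
For $P\in B_R\cap U_{u_i}$, the bound \eqref{eq:bound} gives
\[
\bar H_n(P)\le S_{H_n}(u_i,P)\le S_H(u_i,P)+\delta_n<\bar H_\infty(P)+\varepsilon+\delta_n.
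\]
Since $\limsup_n\delta_n\le0$ by (A3) and $\varepsilon$ is arbitrary, \eqref{eq:conv1} holds.
\qed

\subsection{The proof of Theorem \ref{thm:2}}

The statement about the critical value is Lemma \ref{lem:formula} with $G=H$.

\medskip
\noindent\textbf{Proof of sufficiency.}
Suppose that $\bar H_\infty(P)<\underline\sigma$, and define $H_n$ by \eqref{eq:Hn}.
Since $\bar H_n(P)\to\bar H_\infty(P)$ and $m(n)\to1$, we can fix one $n$ with
\[
a:=\bar H_n(P)<\underline\sigma m(n).
\]
For $|p|\le n$ we have $H_n=H$, while for $|p|>n$ we have
\[
H_n(x,p)\ge H(x,p)\ge\underline\sigma m(n)>a.
\]
Thus $H_n-a$ and $H-a$ have the same sign at every point of $\T^N\times\R^N$.
Consequently the solution $(u,a)$ of $H_n(x,Du+P)=a$ given by Proposition \ref{prop:LPV} is itself a solution of \eqref{cp}.

\medskip
\noindent\textbf{Proof of necessity.}
Let $(u,a)$ solve \eqref{cp}, so that $a=\bar H_\infty(P)$, and put $\rho:=\Lip[u]+|P|$.
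Choose $x_0$ with $\sigma(x_0)=\underline\sigma$, and let $y_k$ minimize $u+k\psi(\cdot-x_0)$ on $\T^N$.
Then $q_k:=-kD\psi(y_k-x_0)\in D^-u(y_k)$.
Moreover $y_k\to x_0$, because $k\psi(y_k-x_0)\le2\max|u|$.
By \eqref{eq:bound},
\[
a\le H(y_k,q_k+P)\le\sigma(y_k)m(\rho).
\]
Letting $k\to\infty$, we obtain $a\le\underline\sigma m(\rho)<\underline\sigma$.
\qed

\begin{remark}
The sign comparison above applies to every level $a<\underline\sigma m(n)$.
So for $P\in\mathcal D$ and the approximation \eqref{eq:Hn}, the cell problems for $H$ and $H_n$ have exactly the same solutions as soon as $\underline\sigma m(n)>\bar H_\infty(P)$.
In particular, $\bar H_n(P)=\bar H_\infty(P)$ for all such $n$.
\end{remark}

\section{Generalization}

Now let $H\colon\T^N\times\R^N\to\R$ be an arbitrary continuous function.
Set $\bar H_\infty:=c_H$ and
\[
h_\infty:=\liminf_{|p|\to\infty}\min_{x\in\T^N}H(x,p)\in[-\infty,\infty].
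\]
The following condition is taken from \cite[Remark 3.9]{HNN}:
\begin{itemize}
\item[(H4)] $\displaystyle\min_{x\in\T^N}\max_{p\in B_\rho}H(x,p)<h_\infty$ for every $\rho\ge0$.
\end{itemize}
For the Hamiltonian \eqref{eq:H} it holds with $h_\infty=\underline\sigma$.

\begin{theorem}[General Hamiltonians]\label{thm:3}
Let $H$ be continuous.
\begin{itemize}
\item[(1)]
Under (A1)--(A4), $\bar H_n\to\bar H_\infty$ pointwise and \eqref{eq:conv2} holds.
If the functions $H(x,\cdot)$, $x\in\T^N$, have a common modulus of continuity on $\R^N$, then \eqref{eq:conv1} holds too.
\item[(2)]
We have $\{P\mid\bar H_\infty(P)<h_\infty\}\subset\mathcal D$, with equality under (H4).
For every $P\in\mathcal D$ the critical value is $\bar H_\infty(P)$.
\end{itemize}
\end{theorem}

\begin{proof}
(1)
In Subsection 3.2 the Lipschitz continuity of $H$ in $p$ served only to make the sets $U_u$ open.
A common modulus of continuity does this equally well, since it passes to $S_H(u,\cdot)$ and to $\bar H_\infty$.
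For pointwise convergence at $P$, one set $U_u$ containing $P$ suffices, and it need not be open.

(2)
Since $H$ is locally bounded, the functions \eqref{eq:Hn} coincide with $H$ on any given $\T^N\times B_r$ for large $n$.
They therefore still satisfy (A1)--(A4).
Suppose that $\bar H_\infty(P)<b<h_\infty$.
Take $r$ such that $H>b$ for $|p|>r$.
By (1), we can then take $n$ such that $H_n=H$ for $|p|\le r$ and $a:=\bar H_n(P)<b$.
Again $H_n-a$ and $H-a$ have the same sign everywhere, so $P\in\mathcal D$.

Conversely, let $(u,a)$ solve \eqref{cp}.
Then $a=\bar H_\infty(P)$ by Lemma \ref{lem:formula}.
For any $x_0\in\T^N$, define $\rho$, $y_k$ and $q_k$ as in Subsection 3.3.
Then
\[
a\le H(y_k,q_k+P)\le\max_{p\in B_\rho}H(x_0,p)+o(1).
\]
Letting $k\to\infty$ and minimizing over $x_0$, we get $a<h_\infty$ from (H4).
\end{proof}

This theorem contains the extensions in \cite[Remarks 3.5 and 3.9]{HNN}, where $H$ is assumed to be Lipschitz in $p$.
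It also shows that continuity of $m$ is enough in (H2), since a continuous function on $[0,\infty)$ with a finite limit is uniformly continuous.

\end{document}
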